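\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\title[Morse--Smale transversality for generic potentials]
  {Connecting perturbed closed geodesics: Morse--Smale transversality for generic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
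\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
  The classical action $\cS_V$ on the free loop space of a closed Riemannian
  manifold $M$ and the symplectic action $\cA_V$ on the loop space of $T^*M$
  are known to be Morse for a generic potential $V\in C^\infty(S^1\times M,\R)$.
  We prove that both are Morse--Smale for generic $V$, and that below any action
  level this property is open and dense. For $\cS_V$ this answers a question of
  Salamon and Weber. For Floer's equation, genericity holds for every
  fibrewise convex Hamiltonian and every fixed compatible almost complex structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

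Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge1$ and let $S^1=\R/\Z$.
We denote by $\cV=C^\infty(S^1\times M,\R)$ the Fr\'echet space of time periodic
potentials. Each $V\in\cV$ gives rise to two functionals. The first is the classical action
$$
  \cS_V(x)=\int_0^1\Bigl(\tfrac12|\dot x|^2-V_t(x)\Bigr)dt
$$
of loops $x:S^1\to M$. Its critical points are the perturbed closed geodesics, and its
negative $L^2$-gradient equation is the heat equation
\begin{equation}\label{eq:heat}
  \p_su-\n_t\p_tu-\n V_t(u)=0,\qquad u:\R\times S^1\to M.
\end{equation}

To define the second, fix a smooth Hamiltonian $H:S^1\times T^*M\to\R$ which is
\emph{fibrewise convex}, meaning that its fibre Hessian $H_{yy}$ is positive definite
everywhere. Fix also a smooth family $J=(J_t)_{t\in S^1}$ of almost complex structures
compatible with the canonical symplectic form $\omega$. The symplectic action of a loop
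$z=(x,y)$ in $T^*M$ is
$$
  \cA_V(z)=\int_0^1\Bigl(\langle y,\dot x\rangle-H_t(x,y)-V_t(x)\Bigr)dt.
$$
Its critical points are the $1$-periodic orbits of $H+V$, and its negative gradient
equation is Floer's equation
\begin{equation}\label{eq:floer}
  \p_sz+J_t(z)\bigl(\p_tz-X_{H+V}(t,z)\bigr)=0,\qquad z:\R\times S^1\to T^*M.
\end{equation}
We speak of the \emph{classical case} if $H=\frac12|y|^2$ and $J$ is the almost complex
structure $J_g$ induced by the metric. Then the two functionals have the same critical
points, critical values and nullities.

A \emph{connecting orbit} is a solution of (\ref{eq:heat}) or (\ref{eq:floer}) which is
not constant in $s$ and converges in $C^1(S^1)$ to critical points as $s\to\pm\infty$.
The functional is \emph{Morse--Smale} if all critical points are nondegenerate and the
linearized equation along every connecting orbit is given by a surjective operator.
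It is \emph{Morse--Smale below level $a$} if this holds for the critical points of action
at most $a$ and the connecting orbits between them.

Weber \cite[Theorem 1.1]{We02} proved, in the classical case, that nondegeneracy of the
critical points of action at most $a$ is an open and dense condition on $V$, and hence that
both functionals are Morse for a residual set of potentials. Our first result gives the
same conclusions with Morse replaced by Morse--Smale.

\begin{thm}\label{thm:main}
  {\rm({\bf Morse--Smale transversality})} Consider the classical case.
  \newline
  i) For every $a\in\R$ the set $\cV^a_{MS}$ of potentials for which both $\cS_V$ and
  $\cA_V$ are Morse--Smale below level $a$ is open and dense in $\cV$.
  \newline
  ii) The set of potentials for which both $\cS_V$ and $\cA_V$ are Morse--Smale is
  residual in $\cV$.
\end{thm}

For Floer's equation no special form of $H$ or $J$ is needed, nor any condition at infinity.

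\begin{thm}\label{thm:convex}
  {\rm({\bf Convex Hamiltonians})} For every fibrewise convex $H$ and every compatible
  $J$, the set of $V\in\cV$ for which $\cA_V$ is Morse--Smale is residual.
\end{thm}

The perturbation can be switched on for an arbitrarily short time and need not move the
generators of the chain complex.

\begin{thm}\label{thm:local}
  {\rm({\bf Localization})} In the classical case let $\cS_V$ be Morse, let $a\in\R$, and
  let $I\subset S^1$ be a nonempty open interval. Then there are arbitrarily small
  $W\in\cV$, supported in $I\times M$, such that $V+W\in\cV^a_{MS}$ and such that
  $\cS_{V+W}$ and $\cS_V$ have the same critical points of action at most $a$, with the
  same actions and Morse indices.
\end{thm}

Whether $\cS_V$ is Morse--Smale for generic $V$ was posed as an open question by Salamon
and Weber \cite[section 1]{SW06} and again in the introduction of \cite{We13}. As far as
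we know it has not been answered before. Those papers obtain transversality from abstract
perturbations, which are nonlocal functions on the loop space. For Floer's equation the
known results perturb either $J$, or the Hamiltonian by functions of both position and
momentum; see Floer, Hofer and Salamon \cite{FHS95} and Abbondandolo and Schwarz
\cite{AS06,AS10}. These methods rest on points at which the perturbation meets a
connecting orbit only once. A potential sees only the curves $s\mapsto u(s,t)$ in $M$, and
these may cover parts of their image several times.

The closest earlier work concerns scalar equations. Brunovsk\'y and Pol\'a\v cik
\cite{BP97} proved that $u_t=\Delta u+f(x,u)$ is Morse--Smale for generic $f$, and
Brunovsk\'y and Raugel \cite{BR03} treated damped wave equations. The results in
\cite{JR10,BJR19} allow $f$ to depend on $\n u$, which in general destroys the gradient
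structure. We owe to \cite{BP97,BR03} the idea of comparing, near an equilibrium and under
a generic condition on the spectrum, the decay of a connecting orbit with that of a
solution of the adjoint equation.

Our proof runs as follows. Suppose that a cokernel element $\eta$ is orthogonal to all
perturbations by potentials. Fix $t$, and measure the mass which $\eta$ puts in a slab of
width $r$ through the initial point of the curve $s\mapsto u(s,t)$. The end $s\to-\infty$
contributes about $r^{\mu/\lambda}$, where $\mu$ and $\lambda$ are the decay rates of
$\eta$ and $u$. Convexity ensures that this contribution is present. Later returns of the
curve contribute only rational powers of $r$, provided they have finite order. So
cancellation forces a resonance in the spectrum of the Hessian, and resonances are not
generic. Returns of infinite order are excluded by unique continuation for the heat flow,
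and by an argument of infinite codimension for Floer's equation.

\vspace{.3cm}
\noindent
{\bf Application.} The two boundary operators announced in \cite{We02} are defined under
the hypothesis that $\cS_V$ and $\cA_V$ are Morse--Smale, and the correspondence between
heat flow lines and Floer cylinders in \cite{SW06} assumes that $\cS_V$ is. By theorem
\ref{thm:main} these hypotheses hold for generic $V$. Thus the Morse and Floer complexes
can be built from the geometric equations (\ref{eq:heat}) and (\ref{eq:floer}) themselves.

\begin{rmk}({\bf On the hypotheses})
  Time dependence of $V$ is essential, even for orbits which connect nondegenerate
  critical points; see appendix \ref{app:autonomous}. Convexity cannot simply be omitted.
  If $H=0$, then for every $V$ each critical point of $\int_0^1V_t\,dt$ carries an
  $n$-dimensional family of periodic orbits. We claim openness only in the classical
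  case, and on the parabolic side we treat only the classical Lagrangian.
\end{rmk}

\begin{rmk}({\bf Sign conventions})
  We use $\omega=\sum dx^i\wedge dy_i$ and $\omega(X_H,\cdot)=dH$. The metrics on $T^*M$
  are $\omega(\cdot,J_t\cdot)$. If $T^*M$ is identified with $TM$, then
  $J_g(\xi,\theta)=(-\theta,\xi)$ in the Levi-Civita splitting. A function is \emph{flat}
  at a point if it vanishes there together with all partial derivatives. Throughout, $M$
  is isometrically embedded in some $\R^N$.
\end{rmk}

\section{Flow lines and their asymptotics}

\subsection{The two flows}\label{subsec:setup}

We treat two settings simultaneously.
\begin{itemize}
\item[(P)] $Q=M$, $\pi=\mathrm{id}$, $\Phi_V=\cS_V$, and $m=2$.
\item[(E)] $Q=T^*M$, $\pi:Q\to M$ is the projection, $\Phi_V=\cA_V$, and $m=1$.
\end{itemize}
For $z:\R\times S^1\to Q$ we always write $u=\pi\circ z$, and in case (E) also $z=(u,v)$.
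Both equations read $\cF_V(z):=\p_sz+\grad\Phi_V(z)=0$. A change of potential has the effect
\begin{equation}\label{eq:G}
  \cF_{V+W}(z)=\cF_V(z)-G_zW,\qquad
  \langle G_zW,\eta\rangle=dW_t(u)\,d\pi\,\eta\quad\text{pointwise.}
\end{equation}
The \emph{size} of $z$ is $\sup|\p_tz|$ in case (P) and $\sup(|v|+|\p_tz|)$ in case (E).
A \emph{flow line} is a smooth solution of finite size. Connecting orbits are flow lines,
and so are critical points, viewed as independent of $s$. Let $D_z$ be the linearization
of $\cF_V$ at a flow line and $D_z^*$ its formal adjoint. The Hessian $A$ at a critical
point is a selfadjoint elliptic operator of order $m$ on the circle.

We use the following standard facts. See \cite{We13} for case (P) and
\cite{Sa99,FHS95} for case (E).
\begin{itemize}
\item[(F1)] All derivatives of a flow line $z$, and of a bounded solution of
  $D_z^*\eta=0$, are bounded. The bounds are uniform if the size of $z$, $\sup|\eta|$
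  and the $C^j$-norms of $V$ are bounded.
\item[(F2)] As $s\to\pm\infty$ a flow line accumulates only at critical points. If these
  are nondegenerate, it converges exponentially, with all derivatives, to critical points
  $z^\pm$. It is then either constant in $s$, or a connecting orbit with
  $\Phi_V(z^-)>\Phi_V(z^+)$.
\item[(F3)] The connecting orbits between distinct nondegenerate critical points $z^\pm$
  are the zeros of the smooth section $\cF_V$ over a separable Banach manifold of maps.
  In case (P) it is modelled on the fields with $\xi,\n_s\xi,\n_t\n_t\xi\in L^4$, and in
  case (E) on $W^{l,2}$ for any $l\ge2$. The operator $D_z$ is Fredholm. The annihilator
  of its range is the space of bounded solutions of $D_z^*\eta=0$, and these decay
  exponentially.
\item[(F4)] In case (E), a solution of $D_z\zeta=0$ or $D_z^*\zeta=0$ on a connected open
  set which is flat at one point vanishes identically.
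\end{itemize}
We write $x^\pm=\pi\circ z^\pm$. Call a flow line \emph{obstructed} if $D_z^*\eta=0$ has a
nonzero bounded solution. Expansion in eigenvectors shows that a critical point is
obstructed if and only if it is degenerate. By (F2) and (F3), $\Phi_V$ is Morse--Smale if
and only if no flow line is obstructed. It is Morse--Smale below level $a$ if and only if
no flow line along which $\Phi_V\le a$ is obstructed.

\begin{lem}\label{lem:closed}
  Let $V_\nu\to V$ and let $z_\nu$ be obstructed flow lines for $V_\nu$ of size at most
  $k$. After shifts in $s$, a subsequence converges in $C^\infty_{loc}$ to an obstructed
  flow line for $V$ of size at most $k$.
\end{lem}

\begin{proof}
  Choose solutions of $D_{z_\nu}^*\eta_\nu=0$ with $\sup|\eta_\nu|=1$ and shift so that
  $\max_t|\eta_\nu(0,t)|\ge\frac12$. By (F1) a subsequence of $(z_\nu,\eta_\nu)$
  converges, and the limit of the $\eta_\nu$ is bounded and nonzero.
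\end{proof}

The Sard--Smale theorem \cite{Sm65} says that the critical values of a $C^r$ Fredholm map
between separable Banach manifolds form a meagre set, if $r>\max(0,\text{index})$. To
apply it we parametrize closed subspaces $\cW\subset\cV$ by the Banach space $\cB$ of
absolutely summable sequences. Choose $W_1,W_2,\dots$ spanning a dense subspace of $\cW$,
with $\|W_j\|_{C^j}\le1$. Then
\begin{equation}\label{eq:param}
  \cB\to\cW,\qquad c\mapsto W_c=\textstyle\sum_jc_jW_j
\end{equation}
is linear and continuous and has dense image.

\subsection{The Hessians}

\begin{lem}\label{lem:eigen}
  Let $A$ be the Hessian at a critical point and let $Ae=\mu e$ with $\mu\ge0$ and
  $e\ne0$. Then $d\pi\,e$ does not vanish identically on any open interval.
\end{lem}

\begin{proof}
  Since $e$ solves a linear ODE, it does not vanish on an open interval. This settles
  case (P). In case (E) suppose that $e=(0,\theta)$ on an interval, in natural
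  coordinates. There $Ae=J(\dot e-dX_{H+V}\,e)$, and the base component of
  $\dot e-dX_{H+V}\,e$ is $-H_{yy}\theta$. Hence pointwise
  $$
    \mu|e|^2=\omega(\dot e-dX_{H+V}\,e,\,e)=-H_{yy}(\theta,\theta).
  $$
  Convexity gives $\theta=0$ on the interval, a contradiction.
\end{proof}

The next lemma is proved by the argument of \cite{We02}.

\begin{lem}\label{lem:morse}
  The potentials for which $\Phi_V$ is Morse are dense in $\cV$.
\end{lem}

\begin{proof}
  Use (\ref{eq:param}) with $\cW=\cV$, and consider the section
  $(z,c)\mapsto\grad\Phi_{V+W_c}(z)$ over $W^{m,2}(S^1,Q)\times\cB$. At a zero, its
  derivative in $z$ is the Hessian $A$, which is Fredholm. A field $e$ orthogonal to the
  range of the full derivative satisfies $Ae=0$ and $\int_0^1dW_t\,d\pi\,e\,dt=0$ for all
  $W\in\cV$. Thus $d\pi\,e=0$, and $e=0$ by lemma \ref{lem:eigen}. So the zero set is a
  manifold. Apply the Sard--Smale theorem to its projection to $\cB$.
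\end{proof}

An open interval $I\subset S^1$ \emph{separates} a finite set $\cC$ of critical points if,
for each $t\in\bar I$, the points $\pi(z(t))$, $z\in\cC$, are pairwise distinct. Every
nonempty open interval contains a separating one. Indeed, the projections of two distinct
critical points cannot agree on an open interval. This follows from uniqueness for ODEs,
because in case (E) the equation $\dot x=H_y(t,x,y)$ determines $y$.

\begin{defn}
  For a nondegenerate critical point with Hessian $A$, let $\Lambda\subset(0,\infty)$ be
  the additive semigroup generated by the numbers $-\kappa$, where $\kappa$ runs over the
  negative eigenvalues of $A$. The critical point is \emph{nonresonant} if no positive
  eigenvalue of $A$ is a rational multiple of an element of $\Lambda$.
\end{defn}

\begin{lem}\label{lem:nonres}
  Let $\cC$ be a finite set of nondegenerate critical points of $\Phi_V$, separated by
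  $I$. There are arbitrarily small $W$, supported in $I\times M$, such that the elements
  of $\cC$ are nondegenerate and nonresonant critical points of $\Phi_{V+W}$, with
  unchanged actions.
\end{lem}

\begin{proof}
  Choose a nonzero smooth function $\beta\ge0$ supported in $I$. Choose $W$, supported in
  $I\times M$, which equals $-\frac12\beta(t)\dist(q,x(t))^2$ near the graph of
  $x=\pi\circ z$ for each $z\in\cC$. Then $z$ is critical for $\Phi_{V+\tau W}$, with
  unchanged action and with Hessian $A+\tau P$, where
  $\langle Pe,e\rangle_{L^2}=\int_0^1\beta\,|d\pi\,e|^2dt$.

  By \cite[Theorem VII.3.9]{Ka76} the eigenvalues $\kappa_j(\tau)$ and an orthonormal
  basis of eigenvectors $e_j(\tau)$ can be chosen analytic in $\tau$. Then
  $\kappa_j'=\langle Pe_j,e_j\rangle_{L^2}\ge0$. By lemma \ref{lem:eigen} the inequality is
  strict whenever $\kappa_j>0$. On a small interval around $\tau=0$ the operator
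  $A+\tau P$ is invertible, so no $\kappa_j$ changes sign. A resonance is a relation
  $$
    k_0\kappa_{j_0}+k_1\kappa_{j_1}+\dots+k_r\kappa_{j_r}=0
  $$
  with positive integers $k_i$ and $\kappa_{j_0}>0$. The left hand side is strictly
  increasing in $\tau$. Each of the countably many relations therefore excludes at most one
  small $\tau$.
\end{proof}

\subsection{Parabolic unique continuation}

The following is a vector valued version of a theorem of Poon \cite{Po96}. We include the
proof, which follows his frequency argument.

\begin{lem}\label{lem:poon}
  Let $w:\R\times S^1\to\R^N$ be smooth, bounded with all its derivatives, and suppose that
  $|\p_sw-\p_t^2w|\le C(|w|+|\p_tw|)$. If $w$ is flat at one point, then $w\equiv0$.
\end{lem}

\begin{proof}
  Lift $w$ to $\R^2$ and let the point be the origin. Put
  $\varphi(\sigma,\theta)=w(-e^{-\sigma},e^{-\sigma/2}\theta)$ and
  $L=-\p_\theta^2+\frac\theta2\p_\theta$. Then
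  $$
    \p_\sigma\varphi+L\varphi=f,\qquad
    |f|\le C\bigl(e^{-\sigma}|\varphi|+e^{-\sigma/2}|\p_\theta\varphi|\bigr).
  $$
  In $L^2(\R,e^{-\theta^2/4}d\theta)$ the operator $L$ is symmetric and
  $\langle L\varphi,\varphi\rangle=\|\p_\theta\varphi\|^2$. Suppose
  $\varphi(\sigma_0,\cdot)\ne0$. For $\sigma\ge\sigma_0$, as long as $\varphi\ne0$, the
  quotient $\Theta=\|\p_\theta\varphi\|^2/\|\varphi\|^2$ satisfies
  $$
    \Theta'=\frac{2\langle(L-\Theta)\varphi,f\rangle-2\|(L-\Theta)\varphi\|^2}{\|\varphi\|^2}
    \le\frac{\|f\|^2}{2\|\varphi\|^2}\le C_1e^{-\sigma}(1+\Theta).
  $$
  So $\Theta$ is bounded, and
  $(\log\|\varphi\|)'=-\Theta+\langle f,\varphi\rangle/\|\varphi\|^2\ge-C_2$. Hence
  $\|\varphi\|\ge c\,e^{-C_2\sigma}$ for all $\sigma\ge\sigma_0$, with $c>0$. But flatness
  and Taylor's formula give $\|\varphi\|=O(e^{-k\sigma/2})$ for every $k$. This
  contradiction shows that $w=0$ for $s<0$. Finally
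  $\frac d{ds}\int_{S^1}|w|^2\le C_3\int_{S^1}|w|^2$ gives $w=0$ for $s\ge0$.
\end{proof}

\subsection{Asymptotic expansions}

Let $z$ be a connecting orbit between nondegenerate critical points, and let $A$ and
$\Lambda$ belong to $z^-$. Denote by $\cO^a$ the space of smooth sections of $(z^-)^*TQ$
over a half cylinder $(-\infty,s_0]\times S^1$ which are $O(e^{as})$ together with all
their derivatives. By (F2) we can write $z=\exp_{z^-}\zeta$ with $\zeta\in\cO^\delta$, where
$0<\delta<\min|\spec A|$. Then
\begin{equation}\label{eq:zeta}
  \p_s\zeta+A\zeta=\cN(\zeta).
\end{equation}
Here $\cN(\zeta)$ is a smooth function of $t,\zeta,\dots,\n_t^m\zeta$ which vanishes to
second order at $\zeta=0$.

Identify $z^*TQ$ with $(z^-)^*TQ$ by parallel transport along the curves
$s\mapsto z(s,t)$, using connections which preserve the metric and, in case (E), also
$J_t$. The equation $D_z^*\eta=0$ becomes
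\begin{equation}\label{eq:eta}
  \p_s\eta-A\eta=K\eta.
\end{equation}
Here $K$ is a differential operator in $t$ of order $m-1$, whose coefficients are
$O(e^{\delta s})$ together with all their derivatives. The methods of this subsection go
back to Agmon and Nirenberg \cite{AN63}.

\begin{lem}\label{lem:linear}
  Let $B=\pm A$, $a<b$ and $b\notin\spec B$. If $\xi\in\cO^a$ and
  $\p_s\xi-B\xi\in\cO^b$, then $\xi-\sum e^{\kappa s}e_\kappa\in\cO^b$, where the sum runs
  over the eigenvalues $\kappa\in[a,b)$ of $B$ and $Be_\kappa=\kappa e_\kappa$.
\end{lem}

\begin{proof}
  In an orthonormal basis of eigenvectors we have $\xi_j'=\kappa_j\xi_j+h_j$, with
  $|h_j(s)|\le C_k(1+|\kappa_j|)^{-k}e^{bs}$ for all $k$. Thus
  \begin{align*}
    \xi_j(s)&=c_je^{\kappa_js}+\int_{-\infty}^se^{\kappa_j(s-\sigma)}h_j(\sigma)\,d\sigma
      &&\text{if }\kappa_j<b,\\
    \xi_j(s)&=e^{\kappa_j(s-s_0)}\xi_j(s_0)-\int_s^{s_0}e^{\kappa_j(s-\sigma)}h_j(\sigma)\,d\sigma
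      &&\text{if }\kappa_j>b.
  \end{align*}
  Since $\xi\in\cO^a$, we have $c_j=0$ for $\kappa_j<a$. All terms other than
  $c_je^{\kappa_js}$ obey estimates of the same form as $h_j$. This bounds all
  $t$-derivatives of the remainder, and the equation bounds the other derivatives.
\end{proof}

\begin{prop}\label{prop:asymp}
  i) Let $t_0\in S^1$ and let $h$ be a smooth function near $z^-(t_0)$ which vanishes at
  that point. Then, with $\log0=-\infty$,
  $$
    \lim_{s\to-\infty}s^{-1}\log|h(z(s,t_0))|\quad
    \text{exists and lies in }\Lambda\cup\{+\infty\}.
  $$
  ii) Let $\eta\ne0$ be a bounded solution of $D_z^*\eta=0$. Then there are an eigenvalue
  $\mu>0$ of $A$, an eigenvector $e\ne0$ for $\mu$, and $b>\mu$ such that
  $\eta-e^{\mu s}e\in\cO^b$.
\end{prop}

\begin{proof}
  {\bf ad i)} Call a finite sum of terms $s^je^{\lambda s}\xi(t)$, with $j\ge0$,
  $\lambda\in\Lambda$ and $\xi$ smooth, a \emph{$\Lambda$-sum}. Such sums lie in
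  $\cO^\delta$. The operator $\p_s+A$ maps the space of $\Lambda$-sums onto itself. To see
  this, one has to solve $(\p_s+\lambda+A)p=s^j\xi$ with $p$ polynomial in $s$. On
  $\ker(\lambda+A)$ integrate in $s$, and on its orthogonal complement use the Neumann
  series, which terminates.

  We claim that for every $b$ there is a $\Lambda$-sum $\sigma$ with
  $\zeta-\sigma\in\cO^b$. For $b=\delta$ take $\sigma=0$. Suppose that the claim holds for
  some $b\ge\delta$. Then $\cN(\zeta)-\cN(\sigma)\in\cO^{b+\delta}$. By Taylor's formula,
  $\cN(\sigma)$ is a $\Lambda$-sum modulo $\cO^{b+\delta}$. So by (\ref{eq:zeta}) there is a
  $\Lambda$-sum $\sigma'$ with $(\p_s+A)(\zeta-\sigma')\in\cO^{b+\delta}$. Lemma
  \ref{lem:linear}, with $B=-A$ and $a=\delta$, now proves the claim for $b+\delta/2$.

  By Taylor's formula again, $h(z(s,t_0))$ is a scalar $\Lambda$-sum modulo $O(e^{bs})$, for
  every $b$. Either it is $O(e^{bs})$ for all $b$, or it is asymptotic to
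  $c\,s^je^{\lambda s}$ with $c\ne0$ and $\lambda\in\Lambda$.

  {\bf ad ii)} Let $\mu=\sup\{a\mid\eta\in\cO^a\}$. By (F1), $\mu\ge0$. Suppose first that
  $\mu<\infty$. Choose $a<\mu<b<a+\delta$ such that $[a,b]\setminus\{\mu\}$ contains no
  eigenvalue of $A$. Then $K\eta\in\cO^b$, and lemma \ref{lem:linear} gives
  $\eta-e^{\mu s}e\in\cO^b$ with $Ae=\mu e$. By the definition of $\mu$ we have $e\ne0$,
  and then $\mu>0$ by nondegeneracy.

  It remains to exclude $\mu=\infty$. The operator $A$ has $O(b^{1/m})$ eigenvalues in
  $[b,2b]$. So there is a sequence $b_\nu\to\infty$ with
  $\dist(b_\nu,\spec A)\ge c\,b_\nu^{1-1/m}$. Hence
  $(1+|\kappa|)^{1-1/m}\le C|\kappa-b_\nu|$ for all $\nu$ and all $\kappa\in\spec A$.
  Fourier transformation in $s$ gives, with a constant independent of $\nu$,
  $$
    \|e^{-b_\nu s}\xi\|_{L^2(\R,W^{m-1,2}(S^1))}
    \le C\|e^{-b_\nu s}(\p_s-A)\xi\|_{L^2(\R\times S^1)}
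  $$
  for all $\xi\in\bigcap_a\cO^a$ which vanish for $s\ge s_0$. Take $\xi=\beta(s)\eta$, where
  $\beta=1$ for $s\le s_1$ and $\beta=0$ for $s\ge s_1+1$. By (\ref{eq:eta}),
  $(\p_s-A)\xi=\beta'\eta+K\xi$. If $s_1$ is sufficiently negative, the term $K\xi$ is
  absorbed by the left hand side for all $\nu$. So
  $\int_{s\le s_1}e^{2b_\nu(s_1-s)}|\eta|^2$ is bounded in $\nu$, and therefore $\eta=0$ for
  $s<s_1$. In case (E), (F4) gives $\eta\equiv0$. In case (P) the $\R^N$-valued function
  $\eta(-s,t)$ satisfies the hypotheses of lemma \ref{lem:poon}, so again $\eta\equiv0$.
\end{proof}

\section{Transversality}

\subsection{A lemma on curves}

The next lemma replaces the existence of injective points.

\begin{lem}\label{lem:curve}
  Let $\gamma:\R\to M$ be a smooth curve with limits $p^-\ne p^+$ as $s\to-\infty$ and
  $s\to+\infty$, and let $\alpha$ be a smooth vector field along $\gamma$. In coordinates
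  centred at $p^-$ assume the following.
  \begin{itemize}
  \item[(a)] $e^{-\mu s}\alpha(s)\to\alpha_0\ne0$ as $s\to-\infty$, for some $\mu>0$.
  \item[(b)] For every linear form $\ell$ the limit
    $\lambda=\lim_{s\to-\infty}s^{-1}\log|\ell(\gamma(s))|$ exists in $(0,+\infty]$, and
    $\mu/\lambda$ is irrational if $\lambda<\infty$.
  \item[(c)] Whenever $\gamma(s)=p^-$, some derivative of $\gamma$ at $s$ is nonzero.
  \end{itemize}
  Then for every open neighbourhood $U$ of $p^-$ there is
  $W\in C_c^\infty(U\setminus\{p^-\})$ with $\int_\R dW(\gamma)\,\alpha\,ds\ne0$.
\end{lem}

\begin{proof}
  Suppose that all these integrals vanish. We may assume that $U=\{|q|<1\}$ is a
  coordinate ball whose closure does not contain $p^+$.

  {\sc Step 1.} \emph{Choice of a linear form.} By (c), $\gamma$ passes through $p^-$ at
  most countably often, and for almost every $\ell$ the function $\rho=\ell\circ\gamma$
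  vanishes to finite order at all these times. On $\gamma^{-1}(U\setminus\{p^-\})$ the map
  $(\ell,s)\mapsto\ell(\gamma(s))$ is a submersion. So by Sard's theorem the zeros of
  $\rho$ in this set are simple for almost every $\ell$. Fix $\ell$ with both properties and
  with $\ell(\alpha_0)>0$, and put $a=\ell(\alpha)$. All zeros of $\rho$ in
  $\gamma^{-1}(U)$ have finite order. In particular they are countable.

  {\sc Step 2.} \emph{The mass of a slab.} Choose $R\in(0,1)$ such that $\rho\ne0$ whenever
  $|\gamma|=R$. By compactness there are $R'\in(R,1)$ and $r_0>0$ such that $|\rho|>r_0$
  whenever $R\le|\gamma|\le R'$. Let $\chi$ be a cut-off function which equals $1$ on
  $\{|q|\le R\}$ and is supported in $\{|q|<R'\}$. Let $S$ be the set of times at which
  $\gamma$ lies in the ball $\{|q|\le R\}$. It is closed, bounded above, and contains a half
  line. Testing with $W=\chi\cdot(w\circ\ell)$ gives
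  $$
    \int_Sw'(\rho)\,a\,ds=0\qquad
    \text{for all }w\in C_c^\infty\bigl((-r_0,r_0)\setminus\{0\}\bigr).
  $$
  So the push-forward under $\rho$ of the finite signed measure $a\,ds|_S$ has constant
  density on $(-r_0,0)$ and on $(0,r_0)$. By step 1 it has no atom at $0$. Hence for some
  constant $c$
  \begin{equation}\label{eq:slab}
    \int_{S\cap\{|\rho|\le r\}}a\,ds=cr,\qquad 0<r<r_0.
  \end{equation}

  {\sc Step 3.} \emph{The returns.} Choose $s_0$ such that $\rho(s_0)\ne0$,
  $(-\infty,s_0]\subset S$, and $e^{-\mu s}a(s)$ lies between two positive constants for
  $s\le s_0$. If $\lambda<\infty$, we require also that $\rho$ has no zero in
  $(-\infty,s_0]$. Define
  $$
    E(r)=\int_{\{s\le s_0,\ |\rho(s)|\le r\}}a\,ds>0.
  $$
  The compact set $S\cap[s_0,\infty)$ contains finitely many zeros of $\rho$, all in its
  interior. Near a zero of order $k$ there is a coordinate $\tau$ with $\rho=\pm\tau^k$.
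  For small $r$, the contribution of this zero to (\ref{eq:slab}) is the integral of a smooth
  function over $|\tau|\le r^{1/k}$. Thus (\ref{eq:slab}) shows that
  $E(r)=\phi(r^{1/d})$ for small $r$, where $d\ge1$ is an integer and $\phi$ is smooth near
  $0$ with $\phi(0)=0$. Consequently
  \begin{equation}\label{eq:rational}
    \lim_{r\to0}\frac{\log E(r)}{\log r}\quad
    \text{is a positive rational number or }+\infty.
  \end{equation}

  {\sc Step 4.} \emph{The end.} Let $0<\lambda'<\lambda$. For small $r$ the domain of
  integration in $E(r)$ contains $(-\infty,(\log r)/\lambda']$. So
  $E(r)\ge c_1r^{\mu/\lambda'}$ with $c_1>0$. If $\lambda=\infty$, this shows that the limit in
  (\ref{eq:rational}) is at most $0$. If $\lambda<\lambda''<\infty$, then for small $r$ the
  domain is contained in $(-\infty,(\log r)/\lambda'']$, so $E(r)\le c_2r^{\mu/\lambda''}$.
  In this case the limit equals the irrational number $\mu/\lambda$. Both cases
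  contradict (\ref{eq:rational}).
\end{proof}

\subsection{Potentials detect the cokernel}\label{subsec:detect}

In this subsection and the next we fix a potential $V$, a finite set $\cC$ of nondegenerate
and nonresonant critical points of $\Phi_V$, and an interval $I$ separating $\cC$. Put
$$
  \Omega=\{(t,q)\in I\times M\mid q\ne\pi(z(t))\text{ for all }z\in\cC\}.
$$
Let $\cW$ be the closure of $C_c^\infty(\Omega)$ in $\cV$, parametrized as in
(\ref{eq:param}). Every $W\in\cW$ is flat at each point outside $\Omega$. So the elements
of $\cC$ are critical points of $\Phi_{V+W}$, with the same actions and the same Hessians.
Fix distinct $z^\pm\in\cC$ and let $\mathcal Z$ be the set of pairs $(z,c)$ such that $z$
is a connecting orbit from $z^-$ to $z^+$ for the potential $V+W_c$. By (\ref{eq:G}), the
linearization of the defining section is
\begin{equation}\label{eq:universal}
  (\zeta,\hat c)\mapsto D_z\zeta-G_zW_{\hat c}.
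\end{equation}

\begin{defn}
  A connecting orbit $z$ has \emph{flat contact} at a point of $\R\times S^1$ if the
  $\R^N$-valued function $u(s,t)-x^-(t)$ is flat there.
\end{defn}

\begin{lem}\label{lem:sard}
  Let $w:\R\times I\to\R^N$ be smooth and nowhere flat. Then for almost every $t\in I$ all
  zeros of $s\mapsto w(s,t)$ have finite order.
\end{lem}

\begin{proof}
  Suppose that all $\p_s^kw$, $k\ge0$, vanish at a point. Let $j\ge1$ be minimal such that
  $\p_s^k\p_t^jw\ne0$ at this point for some $k$. Then some component $h$ of
  $\p_s^k\p_t^{j-1}w$ satisfies $h=\p_sh=0$ and $\p_th\ne0$ there. So the point is a
  critical point of the function $t$ on the smooth curve $\{h=0,\ \p_th\ne0\}$. There are
  countably many such functions $h$, and Sard's theorem applies to each.
\end{proof}

\begin{prop}\label{prop:onto}
  If $(z,c)\in\mathcal Z$ and $z$ has no flat contact in $\R\times I$, then
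  (\ref{eq:universal}) is surjective.
\end{prop}

\begin{proof}
  The range is closed because $D_z$ is Fredholm. Suppose that $\eta\ne0$ annihilates it.
  Then $\eta$ is a bounded solution of $D_z^*\eta=0$. By (\ref{eq:G}) and density,
  \begin{equation}\label{eq:orth}
    \int_{S^1}\int_\R dW_t(u)\,d\pi\,\eta\;ds\,dt=0\qquad\text{for all }W\in C_c^\infty(\Omega).
  \end{equation}
  Let $\mu$ and $e$ be as in proposition \ref{prop:asymp} ii). By lemmas \ref{lem:eigen}
  and \ref{lem:sard} there is $t_0\in I$ such that $d\pi\,e(t_0)\ne0$ and all zeros of
  $s\mapsto u(s,t_0)-x^-(t_0)$ have finite order.

  Put $\gamma=u(\cdot,t_0)$ and $\alpha=d\pi\,\eta(\cdot,t_0)$. The limits of $\gamma$ are
  distinct because $I$ separates $\cC$. Hypotheses (a) and (c) of lemma \ref{lem:curve}
  hold by the choice of $t_0$. Hypothesis (b) follows from proposition \ref{prop:asymp} i)
  with $h=\ell\circ\pi$, and from nonresonance of $z^-$. We obtain
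  $W_0\in C^\infty(M)$ with $\{t_0\}\times\supp W_0\subset\Omega$ such that the continuous
  function $t\mapsto\int_\R dW_0(u)\,d\pi\,\eta\,ds$ is nonzero at $t_0$. If $f\ge0$ is a
  bump function with sufficiently small support around $t_0$, then $W=f(t)W_0(q)$
  contradicts (\ref{eq:orth}).
\end{proof}

\subsection{Flat contact is not generic}

\begin{prop}\label{prop:flat}
  The set of $c\in\cB$ for which there is $(z,c)\in\mathcal Z$ such that $z$ has a flat
  contact is empty in case (P) and meagre in case (E).
\end{prop}

In case (E) we do not know yet that $\mathcal Z$ is a manifold. The following lemma avoids
this difficulty.

\begin{lem}\label{lem:over}
  Let $X,Y,\cB$ be separable Banach spaces. Let $F$ and $f$ be $C^1$-maps from a
  neighbourhood of $0\in X\times\cB$ to $Y$ and to $\R^r$, both vanishing at $0$. Assume
  that $D=dF(0)|_X$ is Fredholm and that the rank of $df(0)$ on $\ker dF(0)$ exceeds
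  $\dim\ker D$. Then the common zeros of $F$ and $f$ in some neighbourhood of $0$ project to a
  meagre subset of $\cB$.
\end{lem}

\begin{proof}
  Let $d=\dim\ker D$ and let $\Pi$ be a projection of $Y$ onto $\ran D$. Near $0$ the set
  $\{\Pi F=0\}$ is a $C^1$-manifold, parametrized by $\ker D\times\cB$, whose tangent space
  at $0$ contains $\ker dF(0)$. Some $d+1$ components of $f$ therefore cut out a submanifold
  of codimension $d+1$ near $0$. It contains the common zeros, and its projection to $\cB$
  is Fredholm of index $-1$. By the Sard--Smale theorem the image is meagre.
\end{proof}

\begin{lem}\label{lem:rank}
  In case (E) let $(z,c)\in\mathcal Z$ and $p_0=(s_0,t_0)\in\R\times S^1$. Let $\cK$ be the
  space of pairs $(\zeta,W)\in W^{1,2}\times\cW$ with $D_z\zeta=G_zW$. The linear map which
  assigns to $(\zeta,W)\in\cK$ the infinite jet of $d\pi\,\zeta$ at $p_0$ has infinite rank.
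\end{lem}

Note that $G_zW$ decays exponentially with all derivatives, because $dW$ vanishes along
$x^\pm$. Hence $\zeta$ is smooth and lies in every $W^{l,2}$.

\begin{proof}
  Suppose that the rank is $r<\infty$.

  {\sc Step 1.} \emph{Thin perturbations.} For $t\in I$ the curve $u(\cdot,t)$ is not
  constant. So there is a point $(s_*,t_*)$ with $t_*\ne t_0$ and
  $(t_*,u(s_*,t_*))\in\Omega$. Choose $W_0\in C^\infty(M)$ and an open interval $I'\ni t_*$
  such that $t_0\notin\overline{I'}$, $\overline{I'}\times\supp W_0\subset\Omega$, and
  $dW_0(u(s_*,t))\ne0$ for $t\in I'$. For $t\in I'$ the field $Y=G_zW_0$ is nonzero at
  $(s_*,t)$, and it vanishes for $|s|\ge T$ if $T$ is large.

  Let $L=r+2n+\dim\coker D_z+1$ and pick distinct points $t_1,\dots,t_L\in I'$. Choose a
  smooth $f\ge0$ supported in $(-1,1)$ with integral $1$, and put
  $f_j^\eps(t)=\eps^{-1}f((t-t_j)/\eps)$. Counting linear conditions, we find for each small
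  $\eps>0$ a unit vector $a^\eps\in\R^L$ and a field $\zeta^\eps\in W^{1,2}$ such that
  \begin{equation}\label{eq:thin}
    D_z\zeta^\eps=\textstyle\sum_ja_j^\eps f_j^\eps\,Y,
  \end{equation}
  $\zeta^\eps(p_0)=0$, and $d\pi\,\zeta^\eps$ is flat at $p_0$.

  {\sc Step 2.} \emph{The field $\zeta^\eps$ is flat at $p_0$.} Otherwise let $P$ be its
  lowest nonzero homogeneous Taylor polynomial in natural coordinates. It has positive
  degree and takes values in the vertical subspace $F\subset T_{z(p_0)}Q$. Since
  $D_z\zeta^\eps=0$ near $p_0$, we have $\p_sP+J\p_tP=0$ with $J=J_{t_0}(z(p_0))$. But $F$
  is Lagrangian, so $F\cap JF=\{0\}$. Hence $\p_sP=\p_tP=0$, a contradiction.

  {\sc Step 3.} \emph{The limit $\eps\to0$.} The right hand side of (\ref{eq:thin}) is
  supported in the disjoint rectangles $[-T,T]\times[t_j-\eps,t_j+\eps]$, whose union has
  connected complement. By step 2 and (F4), $\zeta^\eps$ is supported in these rectangles as
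  well. Poincar\'e's inequality in $t$ and the elliptic estimate give
  $$
    \|\zeta^\eps\|_{L^2}\le C\eps\|\zeta^\eps\|_{W^{1,2}}
    \le C'\eps\bigl(\|D_z\zeta^\eps\|_{L^2}+\|\zeta^\eps\|_{L^2}\bigr).
  $$
  As $\|D_z\zeta^\eps\|_{L^2}=O(\eps^{-1/2})$, it follows that $\zeta^\eps\to0$ in $L^2$.
  So $D_z\zeta^\eps\to0$ as distributions. But along a sequence $\eps\to0$ the vectors
  $a^\eps$ converge to a unit vector $a$, and the right hand side of (\ref{eq:thin})
  converges to $\sum_ja_j\,\delta(t-t_j)\,Y\ne0$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:flat}]
  In case (P) both $u$ and $x^-$ solve an equation
  $\p_su-\p_t^2u=\Gamma(t,u,\p_tu)$ in $\R^N$ with smooth $\Gamma$, and both have bounded
  derivatives. So lemma \ref{lem:poon} applies to $w=u-x^-$. A flat contact would give
  $u\equiv x^-$, which is false.

  In case (E) let $(z,c)\in\mathcal Z$ have flat contact at $p_0$. The $W\in\cW$ with
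  $G_zW\in\ran D_z$ form a closed subspace of finite codimension, and the dense subspace
  $\{W_{\hat c}\mid\hat c\in\cB\}$ of $\cW$ meets it in a dense subspace. Moreover, $D_z$ has
  a bounded right inverse on its range in each Sobolev norm. So by lemma \ref{lem:rank}
  there is $k$ such that the $k$-jet of $d\pi\,\zeta$ at $p_0$ has rank greater than
  $\dim\ker D_z+2$ on the kernel of (\ref{eq:universal}).

  Work with maps of class $W^{k+3,2}\subset C^{k+1}$, and regard the point $p$ of the
  cylinder as two additional variables. Put $F(z,p,c)=\cF_{V+W_c}(z)$, and let $f(z,p,c)$ be
  the $k$-jet of $u-x^-$ at $p$. These maps are $C^1$, and the derivative of $F$ in $(z,p)$
  has a kernel of dimension $\dim\ker D_z+2$. Lemma \ref{lem:over} applies in a chart. Hence
  the flat contacts in a $W^{k+3,2}$-neighbourhood of $(z,p_0,c)$ project to a meagre subset
  of $\cB$. For each $k$ the space of triples is second countable. So countably many such
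  neighbourhoods cover all flat contacts.
\end{proof}

\subsection{Proofs of the main theorems}

In either setting let $\cV_k$ be the set of potentials with no obstructed flow line of
size at most $k$. Exhausting by such conditions is a device due to Taubes; cf.\
\cite[chapter 3]{MS04}.

\begin{prop}\label{prop:dense}
  Suppose that all critical points of $\Phi_V$ of size at most $k$ are nondegenerate, and
  let $I$ be a nonempty open interval. There are arbitrarily small $W$, supported in
  $I\times M$, such that $V+W\in\cV_k$ and such that $\Phi_{V+W}$ and $\Phi_V$ have the same
  critical points of size at most $k$, with the same actions.
\end{prop}

\begin{proof}
  The set $\cC$ of critical points of size at most $k$ is compact by (F1) and discrete, so
  it is finite. Suppose that $W$ is small and that the elements of $\cC$ remain critical
  for $\Phi_{V+W}$. Then $\Phi_{V+W}$ has no further critical points of size at most $k$.
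  Indeed, by (F1) these would lie close to $\cC$, where the implicit function theorem gives
  uniqueness.

  Replace $I$ by a separating interval whose closure lies in the given one. By lemma
  \ref{lem:nonres} we may assume that the elements of $\cC$ are nonresonant. We are now in
  the situation of subsection \ref{subsec:detect}.

  Fix distinct $z^\pm\in\cC$. The points of $\mathcal Z$ at which (\ref{eq:universal}) is
  surjective form a smooth separable Banach manifold $\mathcal Z'$. Its projection to $\cB$
  is Fredholm, and $(z,c)\in\mathcal Z'$ is a regular point of the projection if and only if
  $D_z$ is surjective; see \cite[section 3.1]{We02}. The critical values form a meagre set.
  By propositions \ref{prop:onto} and \ref{prop:flat}, the projection of
  $\mathcal Z\setminus\mathcal Z'$ is meagre too. There are finitely many pairs $z^\pm$. So
  for a residual set of $c\in\cB$, no connecting orbit for $V+W_c$ between elements of
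  $\cC$ is obstructed.

  Choose such a $c$ close to $0$. By the first paragraph and (F2), every flow line for
  $V+W_c$ of size at most $k$ is either an element of $\cC$ or a connecting orbit between
  two of them. Hence $V+W_c\in\cV_k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:convex} and of theorem \ref{thm:main} ii)]
  In either setting, $\cV_k$ is open by lemma \ref{lem:closed}. It is dense by lemma
  \ref{lem:morse} and proposition \ref{prop:dense}. The set of potentials for which
  $\Phi_V$ is Morse--Smale equals $\bigcap_{k\in\N}\cV_k$ and is therefore residual. Case
  (E) is theorem \ref{thm:convex}. Intersecting the sets for (P) and (E) gives theorem
  \ref{thm:main} ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main} i)]
  Density follows from part ii) and Baire's theorem. Suppose that $V_\nu\to V$ with
  $V_\nu\notin\cV^a_{MS}$. After passing to a subsequence, one of the two flows has
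  obstructed flow lines $z_\nu$ along which $\Phi_{V_\nu}\le a$. Their sizes are bounded by
  lemma \ref{lem:apriori} below. Lemma \ref{lem:closed} provides an obstructed flow line
  for $V$ along which $\Phi_V\le a$. So $V\notin\cV^a_{MS}$, and the complement of
  $\cV^a_{MS}$ is closed.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:local}]
  By lemma \ref{lem:apriori} there is $k$ such that, for both flows and all potentials near
  $V$, the flow lines of action at most $a$ have size at most $k$. Apply proposition
  \ref{prop:dense} in case (P). A critical point of size at most $k$ in case (E) projects to
  one of size at most $k$ in case (P), so it is nondegenerate for the new potential. We
  can therefore apply the proposition again, in case (E), with a perturbation so small that
  we stay in the open set $\cV_k$ of case (P). The critical points of action at most $a$
  and their actions are preserved. So are their Morse indices, since the finitely many
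  Hessians are invertible and change only slightly.
\end{proof}

\appendix

\section{A priori bounds}

The following estimate is essentially contained in \cite{SW06,We13}. We give the argument
because we need uniformity in the potential.

\begin{lem}\label{lem:apriori}
  In the classical case, and for both flows, the size of a flow line along which
  $\Phi_V\le a$ is bounded uniformly for $V$ in any bounded subset of $\cV$.
\end{lem}

\begin{proof}
  Put $\eps=0$ in case (P) and $\eps=1$ in case (E). Both equations take the form
  $$
    \p_su=\n_tv+\n V_t(u),\qquad \eps\n_sv=v-\p_tu.
  $$
  Let $\rho=\frac12|v|^2$ and $h(s)=\int_0^1\rho\,dt$. The action at time $s$ is
  $h-\eps h'-\int_0^1V_t(u)\,dt$. So $h-\eps h'\le a':=a+\|V\|_\infty$. Since $h$ is bounded,
  it follows that $h\le a'$. For $\eps=1$ this is seen by integrating
  $(e^{-s}h)'\ge-a'e^{-s}$ over $[s,\infty)$.

  With $L=\eps\p_s^2+\p_t^2-\p_s$, the equations and $\n_s\p_tu=\n_t\p_su$ give
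  $$
    L\rho=\eps|\n_sv|^2+|\n_tv|^2-\bigl\langle v,\n_t(\n V_t(u))\bigr\rangle\ge-C(1+\rho).
  $$
  Here we used $|\p_tu|\le|v|+\eps|\n_sv|$, and $C$ depends only on $\|V\|_{C^2}$. The mean
  value inequality for nonnegative subsolutions \cite[appendix B]{SW06} bounds $1+\rho$ at
  $(s,t)$ by a constant times its integral over $[s-1,s+1]\times S^1$. Thus $|v|$ is
  uniformly bounded. This settles case (P), where $v=\p_tu$.

  In case (E) the image of $z$ lies in a fixed compact set. The energy is at most $a'$,
  because all critical values are at least $-\|V\|_\infty$. If $|\p_tz|$ were not uniformly
  bounded, rescaling and removal of singularities would produce a nonconstant
  $J_g$-holomorphic sphere \cite[chapter 4]{MS04}. This is impossible since $\omega$ is exact.
\end{proof}

\section{Time independent potentials}\label{app:autonomous}

Let $n\ge2$. We construct a nonempty open set of potentials in $C^\infty(M,\R)$, each of
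which has an obstructed heat flow line between nondegenerate critical points. For scalar
equations a phenomenon of this kind was found by Pol\'a\v cik \cite{Pl99}.

Take Fermi coordinates $(q_1,q')$ along a short geodesic, and let
$V=\phi(q_1)+\frac12\psi(q_1)|q'|^2$ near the segment $[0,l]\times\{0\}$. Require $\phi'>0$
on $(0,l)$ and
$$
  \phi'(0)=\phi'(l)=0,\quad\phi''(0)=1,\quad\phi''(l)=-1,\quad\psi(0)=1,\quad\psi(l)=5\pi^2.
$$
The open segment is a trajectory of $\p_su=\n V(u)$, and hence a $t$-independent solution
of (\ref{eq:heat}). It runs from a source $x^-$ of $\n V$ to a hyperbolic zero $x^+$ with
one-dimensional stable manifold. Since the backward basin of a source is open, such a
connection persists under small changes of $V$ in $C^\infty(M,\R)$.

The Hessian of $\cS_V$ at these constant loops has the eigenvalues $4\pi^2j^2-\kappa$, where
$j\in\Z$ and $\kappa$ is an eigenvalue of $\n^2V$. So $x^-$ and $x^+$ are nondegenerate,
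with Morse indices $n$ and $3(n-1)$. The Fredholm index of $D_u$ is the difference of the
Morse indices \cite{We13}. It equals $3-2n<0$, so $D_u$ is not surjective.

\end{document}
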